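\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\lca}{\operatorname{lca}}

\title{Phylogenetic flexibility via edge exchanges in a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection $\tau$ of sets of species is \emph{phylogenetically flexible} if,
however we choose one rooted binary tree on each set, some rooted tree displays
all of the chosen trees. Huber, Moulton and Steel proved that this happens
exactly when $\tau$ satisfies a system of Hall-type inequalities, in which case
$\tau$ is called \emph{slim}. Their proof relies on a compatibility theorem for
unrooted trees and on a representation theorem for medians. We give a short
proof from the definitions, for sets of arbitrary sizes. One direction counts
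the edges of a graph. The other repeatedly moves one end of an edge in a forest,
with flexibility supplying each move. The same move gives a simple test for the
slim property.
\end{abstract}

\section{Introduction}

Trees inferred from different genes often cover different sets of species, and
they may conflict where these sets overlap. For some patterns of overlap,
however, no conflict can arise. For example, any two rooted binary trees with
leaf sets $\{a,b,c\}$ and $\{a,b,d\}$ fit into a common parent tree. This
guarantee is lost if we add the set $\{a,c,d\}$, since a tree that displays the
rooted triples $bd|a$ and $cd|a$ cannot display $ab|c$.

Huber, Moulton and Steel \cite{hms} characterised the patterns for which a
parent tree always exists as the `slim' ones (Theorem~1 of \cite{hms} treats
sets of size three, and Theorem~6 the general case, in the numbering of the
arXiv version). Their proof that slim collections are flexible uses, in the
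general case, a theorem of Gr\"unewald \cite{gru} on unrooted trees, whose proof
counts cycles in a digraph built from a minimal counterexample. For the
converse, they first handle sets of size three by an induction that rests on the
median representation theorem of Dress and Steel \cite{ds}, and then reduce the
general case to this one.

In this paper, we prove the general theorem directly. We use neither of these
two theorems, nor Hall's theorem or submodularity, and sets of size three need
no separate treatment.

Several of the ideas come from earlier work. Our proof that slim collections are
flexible runs the recursion of Aho et al.\ \cite{aho} (see also \cite{bs}), and
it extends to larger sets the edge count used for triples in \cite{hms}. For the
converse, we represent sets by edges of a forest, an idea that goes back to
Lov\'asz \cite{lov}. (For triples, the converse can also be deduced by applying
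the Hall-type theorem of \cite{lov} to a minimal collection that is not slim; we
do not need that theorem.) Moving one end of such an edge within its set is a
known operation, used for example by Klimo\v{s}ov\'a and Thomass\'e \cite{kt},
and freeing a vertex in order to insert an edge is similar in spirit to the
pebble game of Streinu and Theran \cite{st}. The observation that makes our
proof short is that a parent tree always points to an edge that can be moved.

We first fix our terminology. Throughout, $X$ is a finite set and $\tau$ is a
non-empty collection of subsets of $X$, each having at least three elements.

\subsection{Slim set systems}

For $\tau'\subseteq\tau$, write $L(\tau')=\bigcup_{s\in\tau'}s$. Following
\cite{hms}, we call $\tau$ \emph{slim} if
\begin{equation}\label{slim}
\sum_{s\in\tau'}(|s|-2)\le |L(\tau')|-2
\qquad\text{for every non-empty }\tau'\subseteq\tau .
\end{equation}
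When all of the sets have size three, this reads $|L(\tau')|\ge|\tau'|+2$, and
$\tau$ is then also called \emph{thin}.

\subsection{Phylogenetic trees and flexible sets}

A \emph{rooted phylogenetic tree on $Y$} is a rooted tree with leaf set $Y$ in
which every interior vertex has at least two children. It is \emph{binary} if
every interior vertex has exactly two. We allow a single vertex when $|Y|=1$.
For such a tree $T$ and a non-empty set $Z\subseteq Y$, let $\lca_T(Z)$ be the
least common ancestor of $Z$. The \emph{restriction} $T|Z$ is the smallest
subtree connecting $Z$, rooted at $\lca_T(Z)$, with all vertices that have just
one child suppressed. We say that $T$ \emph{displays} a binary tree $T'$ on $Z$
if $T|Z=T'$.

The \emph{join} of two trees on disjoint sets $A$ and $B$ is formed by making
their roots the two children of a new root, and we call $\{A,B\}$ the \emph{root
split} of the resulting tree. Every binary tree with at least two leaves is a
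join. The following two facts are immediate from the definitions.
\begin{itemize}
\item[(R1)] Let $T$ be the join of $T_1$ on $A$ and $T_2$ on $B$. Then $T|Z$ is
$T_1|Z$ if $Z\subseteq A$, it is $T_2|Z$ if $Z\subseteq B$, and otherwise it is
the join of $T_1|(Z\cap A)$ and $T_2|(Z\cap B)$.
\item[(R2)] If $T$ displays a tree with root split $\{A,B\}$, and if $a,b\in A$
and $c\in B$, then $c$ is not a descendant of $\lca_T(\{a,b\})$.
\end{itemize}

Finally, $\tau$ is \emph{phylogenetically flexible} if, for every choice of one
rooted binary phylogenetic tree $T_s$ on each $s\in\tau$, some rooted
phylogenetic tree on $X$ displays every $T_s$.

\section{Characterisation result}

Our aim is to prove the following theorem of \cite{hms}.

\begin{theorem}\label{main}
Let $\tau$ be a non-empty collection of subsets of $X$, each of size at least
three. Then $\tau$ is phylogenetically flexible if and only if it is slim.
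\end{theorem}

The `only if' direction needs one definition and one lemma. A
\emph{$\tau$-forest} is a forest with vertex set $X$ in which each edge
$\{a,b\}$ has a \emph{colour} $s\in\tau$ with $a,b\in s$, and each colour $s$ is
used at most $|s|-2$ times.

\begin{lemma}\label{isolate}
Suppose that $\tau$ is phylogenetically flexible, $F$ is a $\tau$-forest and
$x\in X$. Then there is a $\tau$-forest in which $x$ is isolated and which has
the same number of edges of each colour as $F$.
\end{lemma}

\begin{proof}
Let $C$ be the vertex set of the component of $F$ that contains $x$, and suppose
that $|C|\ge2$. It suffices to make this component smaller without changing the
number of edges of any colour, since we can then repeat the step.

\smallskip\noindent\textbf{Claim:} Some edge $\{a,b\}$ in this component has a
colour $s$ that contains an element $c\notin C$.

\smallskip
For each $s\in\tau$, there are too few edges of colour $s$ to connect $s$. So we
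can divide $s$ into two non-empty parts with no edge of colour $s$ between them.
Let $T_s$ be any binary tree on $s$ with this root split, and let $T$ be a tree
that displays every $T_s$. All elements of $C$ descend from $v=\lca_T(C)$, but
not all from the same child of $v$. As $C$ is connected in $F$, some edge
$\{a,b\}$ within $C$ therefore has $\lca_T(\{a,b\})=v$. If $s$ is its colour,
then $a$ and $b$ lie in the same part of $s$; take any $c$ in the other part. By
(R2), $c$ is not a descendant of $v$, and so $c\notin C$. This proves the Claim.

\smallskip
Now delete the edge $\{a,b\}$. This cuts $C$ into two pieces, and we may assume
that $x$ is in the piece containing $a$. Insert the edge $\{b,c\}$ with colour
$s$. Since $c\notin C$, this creates no cycle and leaves the piece containing
$x$ as a component, which is smaller than $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
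\emph{The `only if' direction.} Suppose that $\tau$ is phylogenetically
flexible, and take a $\tau$-forest with as many edges as possible. Then each
colour $s$ is used exactly $|s|-2$ times. Otherwise, we could isolate an element
of $s$ by Lemma~\ref{isolate}, and join it to another element of $s$ by a
further edge of colour $s$.

Given a non-empty $\tau'\subseteq\tau$, use Lemma~\ref{isolate} to isolate some
$x\in L(\tau')$. The $\sum_{s\in\tau'}(|s|-2)$ edges with colours in $\tau'$ now
form a forest on the $|L(\tau')|-1$ vertices of $L(\tau')-\{x\}$, so there are
at most $|L(\tau')|-2$ of them. This is Inequality~(\ref{slim}).

\medskip
\emph{The `if' direction.} Suppose that $\tau$ is slim, and let a binary tree
$T_s$ be given on each $s\in\tau$. By induction on $|Y|$, we construct for each
non-empty $Y\subseteq X$ a tree $P_Y$ on $Y$ such that
\begin{equation}\label{agree}
P_Y|(s\cap Y)=T_s|(s\cap Y)\qquad\text{for every $s\in\tau$ that meets $Y$.}
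\end{equation}
The tree $P_X$ then displays every $T_s$.

The case $|Y|=1$ is trivial, so let $|Y|\ge2$ and put
$\tau'=\{s\in\tau:|s\cap Y|\ge2\}$. Form a graph on $Y$ by drawing, for each
$s\in\tau'$, a spanning path on each of the two parts of the root split of
$T_s|(s\cap Y)$. These two paths have $|s\cap Y|-2$ edges in total. If $\tau'$
is empty, the graph has no edges. Otherwise, by~(\ref{slim}), its number of
edges is at most
\[
\sum_{s\in\tau'}(|s|-2)-\sum_{s\in\tau'}|s-Y|
\;\le\;|L(\tau')|-2-|L(\tau')-Y|\;\le\;|Y|-2 .
\]
In either case the graph is disconnected. Divide $Y$ into non-empty sets $A$ and
$B$ with no edge between them, and let $P_Y$ be the join of $P_A$ and $P_B$.

If $s\cap Y$ lies within $A$ or within $B$, then (\ref{agree}) follows from (R1)
and the induction hypothesis. If not, then $s\in\tau'$ and one of its two paths
lies in $A$ and the other in $B$, so $\{s\cap A,s\cap B\}$ is the root split of
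$T_s|(s\cap Y)$. By (R1) and the induction hypothesis, both sides of
(\ref{agree}) are then the join of $T_s|(s\cap A)$ and $T_s|(s\cap B)$.
\end{proof}

\section{A polynomial-time algorithm for slim}

In \cite{hms}, the slim property is decided by submodular function minimisation,
and the authors ask for an explicit algorithm. One answer is the pebble game of
\cite{st}, because (\ref{slim}) says that the hypergraph with $|s|-2$ copies of
each $s\in\tau$ is $(1,2)$-sparse. The proof above provides another.

To \emph{isolate} $x$ in a $\tau$-forest, repeat the following step until $x$
has no neighbour: search for an edge and an element $c$ as in the Claim, and
perform the exchange that ends the proof of Lemma~\ref{isolate}. This exchange
is valid for any such edge and element, so the tree $T$ is not needed. If a
search fails, stop and reject $\tau$. With $n=|X|$, the algorithm is as follows.
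\begin{itemize}
\item[(i)] Reject $\tau$ if $\sum_{s\in\tau}(|s|-2)>n-2$. Otherwise, start from
the forest on $X$ with no edges.
\item[(ii)] For each $s\in\tau$, do the following $|s|-2$ times: isolate an
element of $s$, and join it to another element of $s$ by an edge of colour $s$.
\item[(iii)] Isolate each $x\in X$ in turn, and then accept $\tau$.
\end{itemize}

\begin{proposition}
This algorithm accepts $\tau$ if and only if $\tau$ is slim. Apart from reading
the input, it takes $O(n^3)$ time.
\end{proposition}

\begin{proof}
If $\tau$ is slim, then it passes Step~(i), and it is phylogenetically flexible
by Theorem~\ref{main}, so the Claim shows that no search fails. Conversely, if
$\tau$ is accepted, then each $x\in X$ is isolated in some $\tau$-forest that
uses every colour $s$ exactly $|s|-2$ times. Counting edges as in the `only if'
direction gives~(\ref{slim}).

After Step~(i), we have $\sum_{s\in\tau}|s|\le3\sum_{s\in\tau}(|s|-2)<3n$, so a
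search and an exchange together take $O(n)$ time. There are fewer than $2n$
isolations, and each uses fewer than $n$ exchanges.
\end{proof}

\section{Discussion}

The proof of Lemma~\ref{isolate} uses nothing about the trees $T_s$ except their
root splits. Thus, if $\tau$ is not slim, one can prescribe a root split for
each set so that \emph{all} choices of binary trees with these root splits are
incompatible. In other words, a pattern of taxon coverage that allows any
conflict already allows a conflict among the deepest divergences of the input
trees.

Both directions of our argument depend on the trees being rooted. In particular,
it does not give a new proof of Gr\"unewald's theorem \cite{gru} for unrooted
trees, and it would be interesting to know whether that theorem has a comparably
short proof.

\end{document}
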